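\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\textbf{An integral test for local extinction of super-coalescing Brownian motion with general branching mechanism and arbitrary Radon initial measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a super-coalescing Brownian motion started from an arbitrary Radon measure $\mu$ on $\bR$, with any critical or subcritical branching mechanism $\Psi$ satisfying Grey's condition. For a nondecreasing right continuous function $g\ge0$, let $\tau$ be the last time $t$ at which $X_t$ charges $[-g(t),g(t)]$. Define $v$ by $\int_{v(t)}^\infty d\lambda/\Psi(\lambda)=t$, and put $M(r)=\mu([-r,r])$ and $A_t=M(g(t)+|B_t|)$, where $B$ is a Brownian motion. We show that $\tau<\infty$ almost surely if
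\[
v(t)M(g(t)+\sqrt t)\to0\quad\text{and}\quad
\int_1^\infty \bE[A_t;\,v(t)A_t\le1]\,\Psi(v(t))\,dt<\infty,
\]
and that $\tau=\infty$ almost surely otherwise. We also obtain a necessary and sufficient test for moving intervals that need be neither symmetric nor increasing. The theorem of He, Li and Zhou is the case of stable branching and Lebesgue initial measure.
\end{abstract}

\section{Introduction}

A \emph{super-coalescing Brownian motion} (SCBM) models a population on $\bR$ whose families are carried by coalescing Brownian motions, while the family sizes evolve as independent continuous state branching processes (CSBPs). Dawson, Li and Zhou \cite{DLZ04} introduced it and built it from CSBP excursions, using an idea of Dawson and Li \cite{DL03}. Zhou \cite{Zho07} studied it by duality. He, Li and Zhou \cite{HLZ} extended the excursion construction to stable branching and Radon initial measures.

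Almost sure \emph{local extinction} means that each bounded set is eventually empty for good. In the time dependent version the set is allowed to change with $t$. For super-Brownian motion these questions were studied by Iscoe \cite{Isc88} and by Fleischmann, Klenke and Xiong \cite{FKX06}, and Zhou \cite{Zho08} found an integral test. The result closest to ours, and to our knowledge the best one available for the SCBM, is \cite[Theorems 3.1 and 3.2]{HLZ}. It assumes $(1+\beta)$-stable branching, Lebesgue initial measure and a nondecreasing function $g$. It states that the last time $\tau$ at which $X_t$ charges $[-g(t),g(t)]$ is almost surely finite if $\int_1^\infty g(t)t^{-1-1/\beta}dt$ converges, and almost surely infinite if it diverges. The authors of \cite{HLZ} mention other branching mechanisms as a possible extension, but anticipate a less simple answer.

In this paper we remove all three restrictions. The mechanism $\Psi$ can be any one whose CSBP dies out in finite time. The initial measure $\mu$ can be any Radon measure, with no growth or regularity assumption. The interval may move and shrink. We prove a zero-one law in this generality, together with a test which involves only one Brownian motion $B$. For increasing intervals $[-g(t),g(t)]$ the test reduces to a Gaussian integral. With $v$, $M$ and $A_t$ as in the abstract, $\tau$ is almost surely finite if and only if
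\begin{equation}\label{C1}
\lim_{t\to\infty}v(t)M(g(t)+\sqrt t)=0
\end{equation}
and
\begin{equation}\label{C2}
\int_1^\infty \bE[A_t;\,v(t)A_t\le1]\,\Psi(v(t))\,dt<\infty .
\end{equation}

For Lebesgue measure the answer stays simple: for every $\Psi$ the condition is $\int_1^\infty g(t)\Psi(v(t))dt<\infty$. This is also the condition one would get without spatial motion. For other initial measures the motion does affect the answer. For instance, let $\Psi(\lambda)=\lambda+\lambda^2$, $\mu(dx)=\frac12e^{|x|}dx$ and
\[
g(t)=t-\sqrt{t(\log t+k\log\log t)}\qquad\text{for large }t.
\]
Then $\tau<\infty$ exactly when $k>2$. In this example neither the Gaussian average nor the truncation in \eqref{C2} can be dropped. For fixed intervals and still heavier initial measures, \eqref{C2} turns into Kolmogorov's test for upper functions of Brownian motion.

The proof in \cite{HLZ} separates the initial mass into blocks that are unlikely to interact, at the cost of changing $g$ by constant factors. As the example shows, such a loss is not affordable for general $\mu$. We condition on the flow instead. The families that enter the interval during their lifetime then form a Poisson process; a similar Cox description of the support at a fixed time appears in \cite{Zho07}. The problem becomes that of the finiteness of a random integral $\int_1^\infty m(t)\Psi(v(t))dt$, where $m$ is a nondecreasing functional of the flow.

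For the convergence half we truncate $m$ at $1/v$, in the spirit of the three-series theorem. Because $m$ is nondecreasing, each descent of $vm$ from $1$ to $1/2$ adds at least $1/2$ to the truncated integral. So if that integral is finite and $vm$ is small at arbitrarily large times, the truncation is eventually inactive.

For the divergence half we use the fact that coalescing paths which have not met are dominated by independent ones. This is the source of the familiar negative correlations in coalescing systems; see Arratia \cite{Arr81} and Greven, Sun and Winter \cite{GSW}. Our main observation is that the truncation at $1/v$ is exactly what controls the paths that have met. It bounds the variance of the truncated integral by twice its mean. To reach the Gaussian form \eqref{C2} we apply the same estimate to the dual Brownian web.

Section 2 describes the model and collects the facts about the flow that we need. Section 3 contains the main results: Theorems \ref{conv} and \ref{div} for general moving intervals, and Theorem \ref{main} for increasing ones. Section 4 evaluates the test in special cases.

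\section{The excursion construction and entrance times of Arratia's flow}

Consider a critical or subcritical branching mechanism
\[
\Psi(\lambda)=b\lambda+c\lambda^2+\int_0^\infty(e^{-\lambda y}-1+\lambda y)\,\Pi(dy),\qquad\lambda\ge0,
\]
where $b,c\ge0$ and $\int_0^\infty(y\wedge y^2)\Pi(dy)<\infty$. We always assume that $\Psi\not\equiv0$ and $\int_1^\infty d\lambda/\Psi(\lambda)<\infty$. By Grey \cite{Gre74}, this is the condition for the CSBP to reach $0$ in finite time almost surely. The relation
\[
\int_{v(t)}^\infty\frac{d\lambda}{\Psi(\lambda)}=t
\]
defines a decreasing $C^1$ bijection $v$ of $(0,\infty)$ with $v'=-\Psi(v)$. We set $v(\infty)=0$ and
\[
\nu(dt):=\Psi(v(t))\,dt,\qquad\text{so that}\qquad \nu([t,\infty))=v(t).
\]
The \emph{excursion law} $\mathbf Q$ of the CSBP is a $\sigma$-finite measure on nonnegative paths $w$; see \cite[Chapters 3 and 8]{Li11}. We need only two of its properties. Almost every path has a lifetime $\zeta(w)\in(0,\infty)$ such that $w(t)>0$ exactly for $0<t<\zeta(w)$, and
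\begin{equation}\label{life}
\mathbf Q\{\zeta>t\}=v(t),\qquad t>0.
\end{equation}

Let $\{\phi(a,t):a\in\bR,\,t\ge0\}$ be \emph{Arratia's flow} \cite{Arr79}. It is continuous in $t$, nondecreasing and right continuous in $a$, and $\phi(a,0)=a$. Any finitely many of its paths are standard Brownian motions that move independently until they meet and together afterwards. Let $\mu$ be a Radon measure on $\bR$. On the same complete probability space, let $N=\sum_i\delta_{(a_i,w_i)}$ be a Poisson random measure with intensity $\mu(da)\mathbf Q(dw)$, independent of $\phi$. The SCBM with mechanism $\Psi$ and initial measure $\mu$ is
\[
X_0=\mu,\qquad X_t=\sum_iw_i(t)\,\delta_{\phi(a_i,t)},\quad t>0.
\]
For $\Psi(\lambda)=\gamma\lambda^{1+\beta}/(1+\beta)$ this is the process of \cite[Section 2]{HLZ}.

\begin{definition}
A \emph{window} is a family of nonempty compact intervals $D_t=[l(t),u(t)]$, $t\ge0$, with $l$ lower semicontinuous, $u$ upper semicontinuous and $0\in D_0$. Its \emph{extinction time} is
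\[
\tau:=\sup\{t\ge0:X_t(D_t)>0\},\qquad\sup\emptyset=0.
\]
\end{definition}

The requirement $0\in D_0$ is no restriction, since enlarging $D_0$ does not change $\tau$. If $g\ge0$ is nondecreasing and right continuous, then $[-g(t),g(t)]$ is a window.

Fix a window and define the \emph{entrance times}
\[
\sigma(a):=\inf\{t\ge0:\phi(a,t)\in D_t\},\qquad\inf\emptyset=\infty.
\]
The set $\{(t,x):x\in D_t\}$ is closed, so the infimum is attained when it is finite. The sets $\{t:\phi(a,t)>u(t)\}$ and $\{t:\phi(a,t)<l(t)\}$ are disjoint and open in $[0,\infty)$. By connectedness, a path cannot pass from one side of the window to the other without entering it. Hence
\begin{equation}\label{oneside}
\sigma(a)=\inf\{t\ge0:\phi(a,t)\le u(t)\},\qquad a\ge0,
\end{equation}
and $\sigma$ is nondecreasing on $[0,\infty)$. Put $m(t):=\mu\{a\ge0:\sigma(a)\le t\}$ and
\begin{equation}\label{Lambda}
\Lambda^+:=\int_{[0,\infty)}v(\sigma(a)\vee1)\,\mu(da)=\int_1^\infty m(t)\,\nu(dt),
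\end{equation}
the equality being Fubini's theorem. Define $\Lambda^-$ by the first integral with $(-\infty,0]$ in place of $[0,\infty)$. Right continuity of $\phi$ in $a$ is used only to ensure joint measurability. So whatever we prove for $a\ge0$ and $\Lambda^+$ holds by reflection for $a\le0$ and $\Lambda^-$.

From now on $B$ is a standard Brownian motion started at $0$, and
\[
U_t:=\max_{s\le t}\,(u(s)+B_s),\qquad L_t:=\min_{s\le t}\,(l(s)+B_s).
\]
These extrema are attained by semicontinuity, and $L_t\le0\le U_t$.

\begin{lemma}\label{law}
Almost surely, $\sigma(a)\to\infty$ as $a\to\infty$, and $m(t)<\infty$ for all $t$. For each fixed $t$, the variable $m(t)$ has the same law as $\mu([0,U_t])$.
\end{lemma}

\begin{proof}
By \eqref{oneside} and the symmetry of Brownian motion,
\[
\bP\{\sigma(a)\le t\}=\bP\{U_t\ge a\},\qquad a\ge0.
\]
This tends to $0$ as $a\to\infty$, so the first assertion follows from the monotonicity of $\sigma$. Now fix $t$ and let $\rho:=\sup\{a\ge0:\sigma(a)\le t\}$. Since
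\[
\{\rho>a\}\subset\{\sigma(a)\le t\}\subset\{\rho\ge a\},
\]
$\rho$ has the law of $U_t$. The last two events therefore have the same probability, and they coincide almost surely for each $a$. Applying this to the countably many atoms of $\mu$ gives $m(t)=\mu([0,\rho])$ almost surely.
\end{proof}

\begin{lemma}\label{cox}
The events $\{\tau<\infty\}$ and $\{\Lambda^++\Lambda^-<\infty\}$ coincide almost surely.
\end{lemma}

\begin{proof}
Call an atom $(a_i,w_i)$ \emph{successful} if $\zeta(w_i)>\sigma(a_i)\vee1$. By \eqref{life}, given $\phi$ the number of successful atoms is Poisson with mean $\Lambda^++\Lambda^--v(1)\mu(\{0\})$. So, almost surely, it is finite exactly when $\Lambda^++\Lambda^-<\infty$.

If $t\ge1$ and $X_t(D_t)>0$, then some atom satisfies $\zeta(w_i)>t\ge\sigma(a_i)\vee1$. Thus $\tau<\infty$ when there are finitely many successful atoms.

Suppose that there are infinitely many. For each $r$, only finitely many atoms have $|a_i|\le r$ and $\zeta(w_i)>1$. Hence $|a_i|$ is unbounded over the successful atoms, and by Lemma \ref{law} so is $\sigma(a_i)$. If such an atom has $t:=\sigma(a_i)>0$, then $w_i(t)>0$ and $\phi(a_i,t)\in D_t$. Therefore $\tau=\infty$.
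\end{proof}

Coalescence enters our proofs through the following property.

\begin{definition}
A family $(Y_x)$ of extended real random variables has \emph{property} (N) if
\[
\bE[f(Y_x)h(Y_{x'});\,Y_x\ne Y_{x'}]\le\bE[f(Y_x)]\,\bE[h(Y_{x'})]
\]
for all indices $x,x'$ and all bounded Borel functions $f,h\ge0$.
\end{definition}

Property (N) is preserved when the family is reindexed, with repetitions allowed, and when one Borel function is applied to all its members.

\begin{lemma}\label{neg}
{\rm(a)} The family $(\sigma(a))_{a\ge0}$ has property {\rm(N)}.

{\rm(b)} For a Borel function $g$ put $R_t:=\sup\{a\in\mathbb Q:\phi(a,t)\le g(t)\}$. For each $t\ge1$, the variable $R_t$ has the law of $g(t)+B_t$, and $(R_t)_{t\ge1}$ has property {\rm(N)}.
\end{lemma}

\begin{proof}
(a) Let $0\le a<a'$. Take independent Brownian motions $\omega,\omega'$ started at $a,a'$, with meeting time $T$. Let $\tilde\omega$ equal $\omega$ up to time $T$ and $\omega'$ afterwards. Then $(\tilde\omega,\omega')$ has the law of $(\phi(a,\cdot),\phi(a',\cdot))$. Write $S(\cdot)$ for the first time at which a path is at or below $u$. Since $\tilde\omega\le\omega'$, we have $S(\tilde\omega)\le S(\omega')$. If this inequality is strict, then $S(\tilde\omega)<T$, and so $S(\tilde\omega)=S(\omega)$. Hence
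\[
f(S(\tilde\omega))\,h(S(\omega'))\,\ind\{S(\tilde\omega)\ne S(\omega')\}\le f(S(\omega))\,h(S(\omega')).
\]
Taking expectations proves (a).

(b) We use the double Brownian web \cite{TW98,FINR04} in the form given in \cite[Theorems 2.3 and 2.4]{SSS}. From each deterministic space-time point it has almost surely one forward path and one backward path. Finitely many such forward paths are coalescing Brownian motions, and finitely many such backward paths are coalescing Brownian motions in reversed time. Almost surely, no forward path crosses a backward path.

The process $R$ is a function of the paths $\phi(a,\cdot)$, $a\in\mathbb Q$, so we may take these to be forward paths of the web. Fix $t$, and let $\pi^t$ be the backward path with $\pi^t(t)=g(t)$. Almost surely $\phi(a,t)\ne g(t)$ for all rational $a$. Non-crossing then gives $\phi(a,t)<g(t)$ for rational $a<\pi^t(0)$, and $\phi(a,t)>g(t)$ for rational $a>\pi^t(0)$. Thus $R_t=\pi^t(0)$ almost surely, which identifies its law.

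For $t\ne t'$, construct $(\pi^t,\pi^{t'})$ from two independent backward Brownian motions by merging them when they meet. On $\{\pi^t(0)\ne\pi^{t'}(0)\}$ they have not merged by time $0$, so the two values are those of the independent motions. Property (N) follows as in (a).
\end{proof}

\section{Integral tests for almost sure local extinction}

We say that a nonnegative measurable process $(A_t)_{t\ge1}$ \emph{passes the test} if
\begin{equation}\label{T1}
v(t)A_t\to0\quad\text{in probability as }t\to\infty
\end{equation}
and
\begin{equation}\label{T2}
\int_1^\infty\bE[A_t;\,v(t)A_t\le1]\,\nu(dt)<\infty.
\end{equation}
Both conditions depend only on the one-dimensional distributions of the process. For the given window and initial measure, define
\[
A^+_t:=\mu([0,U_t]),\qquad A^-_t:=\mu([L_t,0]).
\]
By Lemma \ref{law}, each of \eqref{T1} and \eqref{T2} holds for $A^+$ if and only if it holds for $m$.

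\begin{theorem}\label{conv}
If $A^+$ passes the test, then $\Lambda^+<\infty$ almost surely, and likewise for $A^-$ and $\Lambda^-$. In particular, if both $A^+$ and $A^-$ pass the test, then
\[
\bP\{\tau<\infty\}=1.
\]
\end{theorem}

The proof rests on a deterministic lemma.

\begin{lemma}\label{trunc}
Let $F:[1,\infty)\to[0,\infty)$ be nondecreasing, and put $z:=vF$.

{\rm(a)} If $\int_1^\infty F\,d\nu<\infty$, then $z(t)\to0$ as $t\to\infty$.

{\rm(b)} If $\int_1^\infty F\ind\{z\le1\}\,d\nu<\infty$ and $\liminf_{t\to\infty}z(t)<1$, then $\int_1^\infty F\,d\nu<\infty$.
\end{lemma}

\begin{proof}
Part (a) follows from $z(t)\le\int_t^\infty F\,d\nu$.

For (b) it is enough to show that $z\le1$ eventually. Suppose not, and choose $\theta<1$ such that $z(t)\le\theta$ for arbitrarily large $t$. Given $T\ge1$, pick $T<t_0<t_2$ with $z(t_0)>1$ and $z(t_2)\le\theta$. Let $t_1:=\sup\{t\le t_2:z(t)>1\}$. As $F$ is nondecreasing and $v$ is continuous, $z(t_1)\ge1$. Hence $t_1<t_2$, and $z\le1$ on $(t_1,t_2]$. It follows that
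\[
\int_T^\infty F\ind\{z\le1\}\,d\nu\ge F(t_1)\big(v(t_1)-v(t_2)\big)\ge z(t_1)-z(t_2)\ge1-\theta.
\]
Since $T$ is arbitrary, this contradicts the convergence of the truncated integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
By \eqref{T2}, $\int_1^\infty m\ind\{vm\le1\}\,d\nu$ has finite mean, so it is almost surely finite. By \eqref{T1}, $\liminf_{t\to\infty}v(t)m(t)=0$ almost surely. Lemma \ref{trunc}(b) and \eqref{Lambda} give $\Lambda^+<\infty$ almost surely. The remaining assertions follow by reflection and Lemma \ref{cox}.
\end{proof}

\begin{theorem}\label{div}
If $A^+$ fails the test, then $\Lambda^+=\infty$ almost surely, and likewise for $A^-$ and $\Lambda^-$. In particular, if $A^+$ or $A^-$ fails the test, then
\[
\bP\{\tau=\infty\}=1.
\]
\end{theorem}

We prepare the proof with two lemmas. The first is the key estimate of the paper.

\begin{lemma}\label{key}
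Let $I\subset(0,\infty)$ be an interval, and let $(Y_x)_{x\in I}$ be a nonnegative measurable process with property {\rm(N)}. If
\[
\int_I\bE[Y_x;\,xY_x\le1]\,dx=\infty,
\]
then $\int_IY_x\,dx=\infty$ almost surely.
\end{lemma}

\begin{proof}
Put $\bar Y_x:=Y_x\ind\{xY_x\le1\}$. For a compact interval $K\subset I$, the variable $W:=\int_K\bar Y_x\,dx$ is bounded. We split $W^2$ according to whether $Y_x=Y_{x'}$. By property (N),
\[
\bE\int_K\int_K\bar Y_x\bar Y_{x'}\ind\{Y_x\ne Y_{x'}\}\,dx'dx\le(\bE W)^2.
\]
If $Y_x=Y_{x'}$, then $\bar Y_x\bar Y_{x'}\le\bar Y_x^2$. Using symmetry to restrict to $x'<x$, we get
\[
\int_K\int_K\bar Y_x\bar Y_{x'}\ind\{Y_x=Y_{x'}\}\,dx'dx\le2\int_Kx\bar Y_x^2\,dx\le2W.
\]
Hence $\operatorname{Var}W\le2\,\bE W$, and Chebyshev's inequality gives
\[
\bP\Big\{\int_IY_x\,dx\le\tfrac12\bE W\Big\}\le\frac8{\bE W}.
\]
As $K$ increases to $I$ we have $\bE W\to\infty$, which proves the lemma.
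\end{proof}

The second lemma passes from the time variable to the mass variable without losing the truncation.

\begin{lemma}\label{area}
Let $y:(0,\infty)\to[0,v(1)]$ be nonincreasing, and suppose that $F(t):=\operatorname{Leb}\{x>0:y(x)\ge v(t)\}$ is finite for all $t\ge1$. Then
\[
\int_1^\infty F\ind\{vF\le1\}\,d\nu\le\int_0^\infty y(x)\ind\{xy(x)\le1\}\,dx.
\]
\end{lemma}

\begin{proof}
The function $F$ is nondecreasing and right continuous. Set $F(1-):=0$ and fix $T>1$. The set
\[
\Gamma:=\{(x,v(t)):1\le t\le T,\ F(t-)\le x\le F(t)\}
\]
is a monotone curve from $(0,v(1))$ to $(F(T),v(T))$. Parametrize it by arc length as $(\xi(s),\eta(s))$, $0\le s\le S$. Then $\xi$ is nondecreasing, $\eta$ is nonincreasing, and both are Lipschitz. So $p:=\xi\eta$ is Lipschitz, $p(0)=0$, and $(p\wedge1)'=\ind\{p\le1\}p'$ almost everywhere. Consequently,
\begin{equation}\label{parts}
0\le p(S)\wedge1=\int_0^S\ind\{\xi\eta\le1\}\,\eta\,\xi'\,ds-\int_0^S\ind\{\xi\eta\le1\}\,\xi\,|\eta'|\,ds.
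\end{equation}
If $(x,v(t))\in\Gamma$ and $x>0$, then $y(x+)\le v(t)\le y(x-)$. Thus $\eta(s)=y(\xi(s))$ unless $\xi(s)$ belongs to a fixed countable set, and $\xi'=0$ almost everywhere on the preimage of that set. The substitution $x=\xi(s)$ shows that the first integral in \eqref{parts} equals $\int_0^{F(T)}y(x)\ind\{xy(x)\le1\}\,dx$.

Likewise $\xi(s)=F(v^{-1}(\eta(s)))$ unless $\eta(s)$ belongs to a fixed countable set. The substitution $v(t)=\eta(s)$ shows that the second integral equals $\int_1^TF\ind\{vF\le1\}\,d\nu$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
By reflection and Lemma \ref{cox}, it suffices to prove the assertion about $\Lambda^+$. Let $I:=(0,\mu([0,\infty)))$ and
\[
q(x):=\min\{a\ge0:\mu([0,a])\ge x\},\qquad x\in I.
\]
The map $q$ is nondecreasing, and it sends Lebesgue measure on $I$ to the restriction of $\mu$ to $[0,\infty)$.

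\emph{Case 1: \eqref{T2} fails.} Put $Y_x:=v(\sigma(q(x))\vee1)$ for $x\in I$, and $Y_x:=0$ for all other $x>0$. Then $Y$ is nonincreasing, $\int_IY_x\,dx=\Lambda^+$, and
\[
\operatorname{Leb}\{x>0:Y_x\ge v(t)\}=m(t),\qquad t\ge1.
\]
Apply Lemma \ref{area} to each path of $Y$ and take expectations. This gives
\[
\int_I\bE[Y_x;\,xY_x\le1]\,dx\ge\int_1^\infty\bE[m(t);\,v(t)m(t)\le1]\,\nu(dt)=\infty.
\]
By Lemma \ref{neg}(a), $(Y_x)_{x\in I}$ has property (N). Lemma \ref{key} now shows that $\Lambda^+=\infty$ almost surely.

\emph{Case 2: \eqref{T1} fails.} There are $\varepsilon>0$ and $t_n\uparrow\infty$ such that $\bP\{m(t_n)>x_n\}\ge\varepsilon$, where $x_n:=\varepsilon/v(t_n)$. Since $x_n\to\infty$, we have $I=(0,\infty)$ and $r_n:=q(x_n)\to\infty$. Let $E_n:=\{\sigma(r_n)\le t_n\}$. Off $E_n$ we have $m(t_n)\le\mu([0,r_n))\le x_n$, so $\bP(E_n)\ge\varepsilon$. On $E_n$ we have $m(t_n)\ge\mu([0,r_n])\ge x_n$.

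By Lemma \ref{law} we may pass to a subsequence along which
\[
\bP\{\sigma(r_n)\le t_{n-1}\}\le2^{-n},\qquad n\ge2.
\]
For $j<n$, split $E_j\cap E_n$ according to whether $\sigma(r_j)=\sigma(r_n)$. Lemma \ref{neg}(a) gives
\[
\bP(E_j\cap E_n)\le\bP(E_j)\bP(E_n)+\bP\{\sigma(r_n)\le t_j\}\le\bP(E_j)\bP(E_n)+2^{-n}.
\]
So $\sum_{j\le n}\ind_{E_j}$ has mean at least $\varepsilon n$ and variance at most $n+4$. By Chebyshev's inequality, infinitely many $E_n$ occur almost surely. Hence $\limsup_{t\to\infty}v(t)m(t)\ge\varepsilon$ almost surely, and Lemma \ref{trunc}(a) gives $\Lambda^+=\infty$.
\end{proof}

Theorems \ref{conv} and \ref{div} decide the question for every window. For increasing windows, the maximum over the path of $B$ can be replaced by a single Gaussian variable.

\begin{theorem}\label{main}
Let $D_t=[-g(t),g(t)]$, where $g\ge0$ is nondecreasing and right continuous. Put $M(r):=\mu([-r,r])$ and $A_t:=M(g(t)+|B_t|)$. If \eqref{C1} and \eqref{C2} hold, then $\bP\{\tau<\infty\}=1$. Otherwise $\bP\{\tau=\infty\}=1$. In the first case we also have
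\begin{equation}\label{allk}
\lim_{t\to\infty}v(t)M(g(t)+k\sqrt t)=0\qquad\text{for every }k>0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Reduction to a half-line.} Write $\Lambda^+[\mu']$ for the functional \eqref{Lambda} built from a Radon measure $\mu'$. By Theorems \ref{conv} and \ref{div}, it is either almost surely finite or almost surely infinite.

Let $\mu_1$ be the restriction of $\mu$ to $[0,\infty)$, and let $\mu_2$ be the mirror image of its restriction to $(-\infty,0]$. As the window is symmetric, $\Lambda^-$ and $\Lambda^+[\mu_2]$ are governed by the same test. The image $\mu^*$ of $\mu$ under $a\mapsto|a|$ equals $\mu_1+\mu_2-\mu(\{0\})\delta_0$. By linearity and Lemma \ref{cox}, $\tau$ is almost surely finite if $\Lambda^+[\mu^*]$ is, and almost surely infinite otherwise. Replacing $\mu$ by $\mu^*$ leaves $M$ unchanged. So we may assume that $\mu$ is carried by $[0,\infty)$, and we must show that $\Lambda^+<\infty$ almost surely if and only if \eqref{C1} and \eqref{C2} hold.

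\emph{Sufficiency.} Define
\[
\tilde m(t):=\mu\Big\{a\ge0:\min_{s\le t}\phi(a,s)\le g(t)\Big\}.
\]
Since $g$ is nondecreasing, $\tilde m$ is nondecreasing and $\tilde m\ge m$. For fixed $t$, apply Lemma \ref{law} to the constant window $[-g(t),g(t)]$. It shows that $\tilde m(t)$ has the law of $M(g(t)+\max_{s\le t}B_s)$, which is the law of $A_t$. In particular $\tilde m$ is finite, and \eqref{C2} gives
\[
\int_1^\infty\tilde m\ind\{v\tilde m\le1\}\,d\nu<\infty\qquad\text{almost surely.}
\]
By \eqref{C1}, $\bP\{v(n)\tilde m(n)\le1/2\}\ge\bP\{|B_1|\le1\}$ for all large integers $n$. Hence $\liminf_{t\to\infty}v(t)\tilde m(t)\le1/2$ with positive probability. On that event Lemma \ref{trunc}(b) gives $\Lambda^+\le\int_1^\infty\tilde m\,d\nu<\infty$. By the zero-one law above, $\Lambda^+<\infty$ almost surely.

\emph{Necessity.} Suppose that $\Lambda^+<\infty$ almost surely. Then $v(t)m(t)\to0$ almost surely by Lemma \ref{trunc}(a). For every $k>0$,
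\[
\bP\{m(t)\ge M(g(t)+k\sqrt t)\}\ge\bP\{\phi(g(t)+k\sqrt t,t)\le g(t)\}=\bP\{B_1\ge k\}.
\]
The right side is positive and does not depend on $t$. This proves \eqref{allk}, and in particular \eqref{C1}.

Next take $R_t$ from Lemma \ref{neg}(b), and define a process on $I=(0,v(1)]$ by
\[
Y_{v(t)}:=\mu((-\infty,R_t)),\qquad t\ge1.
\]
It is measurable and has property (N). If $0\le a<R_t$, then $\phi(a,t)\le g(t)$, so $\sigma(a)\le t$. Thus $Y_{v(t)}\le m(t)$, and
\[
\int_IY_x\,dx=\int_1^\infty Y_{v(t)}\,\nu(dt)\le\Lambda^+<\infty.
\]
The variable $R_t$ has the law of $g(t)+B_t$, so it is almost surely not an atom of $\mu$. Conditionally on the event $\{R_t>g(t)\}$, which has probability $1/2$, the variable $Y_{v(t)}$ therefore has the law of $A_t$. Hence
\[
\frac12\int_1^\infty\bE[A_t;\,v(t)A_t\le1]\,\nu(dt)\le\int_I\bE[Y_x;\,xY_x\le1]\,dx.
\]
The right side is finite by Lemma \ref{key}. This proves \eqref{C2}.
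\end{proof}

\section{Explicit forms of the test}

For Lebesgue initial measure, only the total length swept out by the window matters.

\begin{corollary}\label{leb}
Let $\mu$ be Lebesgue measure, let $(D_t)$ be any window, and let $d(t)$ be the diameter of $\bigcup_{s\le t}D_s$. Then $\bP\{\tau<\infty\}=1$ if
\[
\int_1^\infty d(t)\,\Psi(v(t))\,dt<\infty,
\]
and $\bP\{\tau=\infty\}=1$ otherwise.
\end{corollary}

\begin{proof}
Put $u^*(t):=\max_{s\le t}u(s)$. Then $d(t)=u^*(t)+\max_{s\le t}(-l(s))$ is a sum of two nonnegative terms, and $A^+=U$. By Theorems \ref{conv} and \ref{div} and reflection, it suffices to show that $U$ passes the test if and only if $\int_1^\infty u^*d\nu<\infty$.

The identity $(e^{-x}-1+x)/x^2=\int_0^1(1-s)e^{-sx}ds$ shows that $\Psi(\lambda)/\lambda^2$ is nonincreasing. So $(1/v)'=\Psi(v)/v^2$ is bounded away from $0$ on $[1,\infty)$. It follows that $v(t)=O(1/t)$ and $\int_1^\infty\sqrt t\,\nu(dt)<\infty$. Since $|U_t-u^*(t)|\le\max_{s\le t}|B_s|$, we obtain
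\begin{equation}\label{close}
\bE\int_1^\infty|U_t-u^*(t)|\,\nu(dt)<\infty.
\end{equation}
If $\int_1^\infty u^*d\nu<\infty$, then the nondecreasing function $\bE U_t$ is $\nu$-integrable on $[1,\infty)$. This gives \eqref{T2}, and Lemma \ref{trunc}(a) gives \eqref{T1}. Conversely, if $U$ passes the test, then $\int_1^\infty U_t\,\nu(dt)<\infty$ almost surely by Lemma \ref{trunc}(b). Now \eqref{close} gives $\int_1^\infty u^*d\nu<\infty$.
\end{proof}

For $(1+\beta)$-stable branching, $v(t)$ is a constant multiple of $t^{-1/\beta}$, and $\Psi(v(t))$ is a constant multiple of $t^{-1-1/\beta}$. Taking $d=2g$ in Corollary \ref{leb} recovers the theorem of \cite{HLZ}.

The expectation in \eqref{C2} can also be removed whenever $M$ or $v$ satisfies a doubling condition.

\begin{corollary}\label{doubling}
In the setting of Theorem \ref{main}, almost sure finiteness of $\tau$ implies
\begin{equation}\label{simple}
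\int_1^\infty M(g(t)+\sqrt t)\,\Psi(v(t))\,dt<\infty.
\end{equation}
Conversely, \eqref{simple} implies $\bP\{\tau<\infty\}=1$ if, for some constant $C\ge1$, either

{\rm(i)} $M(2r)\le CM(r)$ for all large $r$, or

{\rm(ii)} $v(t)\le Cv(2t)$ for all $t\ge1$.

\noindent In particular, for $(1+\beta)$-stable branching and every Radon measure $\mu$, we have $\tau<\infty$ almost surely if and only if
\[
\int_1^\infty M(g(t)+\sqrt t)\,t^{-1-1/\beta}\,dt<\infty.
\]
\end{corollary}

\begin{proof}
Put $F(t):=M(g(t)+\sqrt t)$. If $\tau<\infty$ almost surely, then \eqref{allk} with $k=2$ shows that for large $t$,
\[
\bE[A_t;\,v(t)A_t\le1]\ge F(t)\,\bP\{1\le|B_1|\le2\}.
\]
So \eqref{simple} follows from \eqref{C2}.

Conversely, assume \eqref{simple}. Lemma \ref{trunc}(a) gives \eqref{C1}. Let $p:=\log_2C$. We claim that for some $t_0\ge1$,
\begin{equation}\label{poly}
\int_{t_0}^\infty M(g(t)+k\sqrt t)\,\nu(dt)\le Ck^{2p}\int_1^\infty F\,d\nu,\qquad k\ge1.
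\end{equation}
Under (i), this follows from $M(g(t)+k\sqrt t)\le M(k(g(t)+\sqrt t))\le Ck^pF(t)$, valid for all large $t$ and all $k\ge1$. Under (ii), we have $M(g(t)+k\sqrt t)\le F(k^2t)$. With $\theta(y):=\inf\{t\ge1:F(t)>y\}$, we get
\begin{align*}
\int_1^\infty F(k^2t)\,\nu(dt)&=\int_0^\infty v\big(1\vee(\theta(y)/k^2)\big)\,dy\\
&\le Ck^{2p}\int_0^\infty v(\theta(y))\,dy=Ck^{2p}\int_1^\infty F\,d\nu.
\end{align*}
This proves \eqref{poly}. Substituting $k=1\vee|B_1|$ and taking expectations gives $\int_{t_0}^\infty\bE A_t\,\nu(dt)<\infty$. On $[1,t_0]$ the expectation in \eqref{C2} is at most $1/v(t_0)$. Hence \eqref{C2} holds.
\end{proof}

We end with two examples in which both doubling conditions fail. In both we take $\Psi(\lambda)=\lambda+\lambda^2$. Then $v(t)=1/(e^t-1)$ and $\nu(dt)\asymp e^{-t}dt$ on $[1,\infty)$, where $\asymp$ means that the ratio is bounded above and below by positive constants. We write $p_t(x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$.

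\begin{example}
Let $\mu(dx)=\frac12e^{|x|}dx$, so that $M(r)=e^r-1$. Let $g$ be as in Theorem \ref{main}, with $g(t)=t-f(t)$, $f(t)/\sqrt t\to\infty$ and $f(t)/t\to0$. Condition \eqref{C1} holds because $e^{\sqrt t-f(t)}\to0$. The event $\{v(t)A_t\le1\}$ is $\{|B_t|\le f(t)\}$. Writing $f=f(t)$, we have for large $t$
\begin{align*}
e^{-t}\,\bE[A_t;\,v(t)A_t\le1]&\asymp\bE\big[e^{|B_t|-f};\,|B_t|\le f\big]\\
&=2p_t(f)\int_0^f\exp\Big\{-y+\frac{2fy-y^2}{2t}\Big\}\,dy\asymp p_t(f),
\end{align*}
since the exponent lies between $-y$ and $-y/2$. By Theorem \ref{main}, $\tau<\infty$ almost surely if and only if
\[
\int_1^\infty t^{-1/2}e^{-f(t)^2/(2t)}\,dt<\infty.
\]
For $f(t)^2=t(\log t+k\log\log t)$ the integrand is $t^{-1}(\log t)^{-k/2}$, so the condition is $k>2$.

For every $k$, the integral \eqref{simple} converges. It still converges when $\sqrt t$ is replaced by any multiple of $\sqrt{t\log\log t}$ for large $t$. On the other hand, $\int_1^\infty\bE A_t\,\nu(dt)$ diverges for every $k$, because $\bE A_t\ge e^{g(t)+t/2}-1$. So neither an iterated logarithm bound on the motion nor an untruncated first moment locates the threshold. The scale $\sqrt{t\log t}$ is the large time counterpart of the maximal displacement of Arratia's flow at small times, for which see Shamov \cite{Sha}.
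\end{example}

\begin{example}
Let $h$ be an increasing homeomorphism of $[0,\infty)$. Suppose that for large $t$ we have $h(t)=\sqrt t\,\kappa(t)$, where $\kappa$ is nondecreasing, $\kappa(t)\to\infty$ and $\kappa(t)\le\sqrt t$. Let $\mu$ satisfy $M(h(t))=e^t-1$, and let $g\equiv r_0$ be constant. Condition \eqref{C1} holds because $r_0+\sqrt t\le h(t/2)$ for large $t$. Moreover, for large $s$,
\[
\bE[A_s;\,v(s)A_s\le1]=2\int_{r_0}^{h(s)}M(r)\,p_s(r-r_0)\,dr.
\]
Substitute $r=h(t)$ and $s=t+y$, and use Fubini's theorem. Then \eqref{C2} is equivalent to
\[
\int^\infty dh(t)\int_0^\infty e^{-y}\,p_{t+y}(h(t)-r_0)\,dy<\infty.
\]
For large $t$ we have $h(t)\le t$. Uniformly in $y\ge0$, this gives $p_{t+y}(h(t)-r_0)\asymp p_{t+y}(h(t))$ and
\[
(1+y)^{-1/2}\le\frac{p_{t+y}(h(t))}{p_t(h(t))}\le e^{y/2}.
\]
The inner integral is therefore comparable to $t^{-1/2}e^{-\kappa(t)^2/2}$. Finally, $t^{-1/2}dh=d\kappa+\kappa\,dt/(2t)$ and $\int^\infty e^{-\kappa^2/2}d\kappa<\infty$. We conclude that, for every $r_0$, the time $\tau$ is almost surely finite if and only if
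\[
\int^\infty\frac{\kappa(t)}t\,e^{-\kappa(t)^2/2}\,dt<\infty.
\]
This is Kolmogorov's test. Thus almost sure local extinction in the classical sense occurs exactly when $h$ is an upper function for Brownian motion.
\end{example}

\end{document}
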